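\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\quot}{/\hspace{-1.2mm}/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[The Mori cone of configurations of points on the line]{The Mori cone of moduli spaces of configurations of points on the line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

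\begin{abstract}
We give a short and elementary proof of a theorem of M. Bolognesi and A. Massarenti: the Mori cone of the symmetric GIT quotient $(\P^1)^n\quot PGL(2)$ is generated by one dimensional boundary strata. For $n$ odd, forgetting a point and repeating a point give $2n$ inequalities on the class of a curve, and these are enough to write the class explicitly as a non-negative combination of strata. The same set-up also recovers the canonical divisor, the Hilbert polynomial and the automorphism group of the quotient.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns the cone of curves of $\Sigma_m=(\P^1)^{n}\quot PGL(2)$, the $m$-dimensional GIT quotient parametrizing $n=m+3$ ordered points on the line, all with the same weight. We work over $\mathbb{C}$.

The first cases are classical: $\Sigma_1=\P^1$, $\Sigma_2$ is the quintic del Pezzo surface, and $\Sigma_3$ is the Segre cubic. The Mori cone of $\Sigma_2$ is spanned by its ten lines, and it is cut out by ten inequalities, which come from five conic bundles $\Sigma_2\rightarrow\Sigma_1$ and five contractions onto planes of $\Sigma_3$. We will see that this picture persists in every even dimension.

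The F-conjecture \cite[Conjecture 0.2]{GKM02} predicts that the $1$-dimensional boundary strata span the Mori cone of $\cM_{0,n}$. Counterexamples for large $n$ have just been announced by V. Alexeev \cite{Al26}. For the coarser compactification $\Sigma_m$ of $\mathcal{M}_{0,n}$ the corresponding statement is true, and it is the main result of M. Bolognesi and A. Massarenti in \cite{BM21}.

\begin{theoremn}\label{main}
For every $m\geq 1$ the classes of the $1$-dimensional boundary strata generate the Mori cone $\NE(\Sigma_m)$. If $m$ is odd this cone is a single ray. If $m=2g$ it has exactly $\binom{2g+3}{g+1}$ extremal rays, spanned by the strata along which $g+1$ of the points coincide, and $g$ further points coincide.
\end{theoremn}

The proof in \cite{BM21} uses C. Kumar's linear systems and B. Hassett's moduli spaces to identify $\Sigma_{2g}$ with the Fano model of the blow-up of $\P^{2g}$ at $2g+2$ points. It then counts the extremal rays by means of the Mori chamber decomposition of this blow-up. D. Ricci \cite{Ri26} has reproved the even dimensional case and extended it to the polarizations without strictly semistable points, again in the framework of Hassett spaces and Mori chambers. A third route, pointed out in \cite{BM21}, goes through variation of GIT and the work of Y. Hu and S. Keel \cite[Sections 2 and 3]{HK00}, which identifies the nef cone with a GIT chamber.

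Our proof uses no birational models, no chamber decomposition and no variation of GIT. Its only input is the construction of the symmetric quotients. The idea is to compare $\Sigma_{2g}$ with both of its neighbors, through the morphisms
$$\Sigma_{2g-1}\xleftarrow{\ \text{forget } x_i\ }\Sigma_{2g}\xrightarrow{\ \text{repeat } x_i\ }\Sigma_{2g+1}$$
The images of a curve have non-negative degree. In suitable coordinates this places the class of the curve in the cone over the hypersimplex $\{c\in[0,1]^n\,|\,\sum c_i=g+1\}$, and the vertices of the hypersimplex are classes of boundary strata.

Several of the ingredients are known. The forgetful morphisms appear in \cite{BM21}, where they serve to show that the strata are extremal. Describing line bundles by their pull-back to $(\P^1)^n$ is standard, see \cite{MY14,MS16}. Lemma \ref{degree} is essentially a special case of a formula of V. Alexeev and D. Swinarski \cite{AS08}. The array in the proof of Theorem \ref{cone} is R. McNaughton's wrap-around rule \cite{Mc59}. C. Araujo and C. Casagrande \cite{AC17} gave an analogous description, by a demihypercube, of the Mori cone of the variety of linear spaces in two odd dimensional quadrics. What we add is the observation that forgetting and repeating a point already give all the inequalities.

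Our set-up also yields quickly the other results announced in the introduction of \cite{BM21}. They are not needed for Theorem \ref{main}.

\begin{theoremn}\label{second}
Set $\epsilon=1$ for $m$ odd and $\epsilon=2$ for $m$ even, and let $w_j=\epsilon(m+1-2j)/2$. Then $\Pic(\Sigma_m)\cong\Z$ for $m$ odd, and $\Pic(\Sigma_m)\cong\Z^{m+3}$ for $m$ even. In the natural embedding $\Sigma_m\subset\P^N$ we have $K_{\Sigma_m}\cong\cO_{\Sigma_m}(-2/\epsilon)$, and the Hilbert polynomial and the degree are
$$h_{\Sigma_m}(t)=\sum_{j=0}^{\lfloor m/2\rfloor}(-1)^j\binom{m+2}{j}\binom{w_jt+m-j}{m}$$
$$\deg(\Sigma_m)=\sum_{j=0}^{\lfloor m/2\rfloor}(-1)^j\binom{m+2}{j}w_j^m$$
Moreover, $\Aut(\Sigma_m)\cong S_{m+3}$ for $m\geq 2$.
\end{theoremn}

For Theorem \ref{second} we claim no new idea. The Hilbert polynomial comes from the classical Cayley--Sylvester count of weights, compare \cite{HH14}. For the automorphisms we start from the action on effective divisors, as is done in \cite{BM21} for $m$ even. Automorphism groups for other polarizations are computed in \cite{MM26}.

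\subsection*{Plan of the paper}
Section \ref{pre} fixes the notation and contains two lemmas on invariant forms. Theorem \ref{main} is proved in Section \ref{mori}, where the Picard groups are obtained along the way. Section \ref{proj} completes the proof of Theorem \ref{second}.

\section{Line bundles on GIT quotients of $(\P^1)^n$}\label{pre}
Let $n=m+3\geq 4$. We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$ and $\one=(1,\dots,1)$. For $a\in\Q^n$ and $I\subset\{1,\dots,n\}$ we set $a_I=\sum_{i\in I}a_i$. It is convenient to act with $SL(2)$, which gives the same quotient.

We recall the construction of $\Sigma_m$, see \cite[Theorem 1.10]{MFK94} and \cite[Chapters 8 and 11]{Do03}. A configuration $(x_1,\dots,x_n)\in(\P^1)^n$ is semistable if each point of $\P^1$ occurs in it at most $n/2$ times, and stable if each point occurs fewer than $n/2$ times. The open set $U_n$ of semistable configurations has a good quotient $\pi:U_n\rightarrow\Sigma_m$, which is normal and projective. The fiber of $\pi$ through a stable configuration is its orbit. There is an ample class $H\in\Pic(\Sigma_m)_\Q$ with $\pi^*H=\cO(\one)$.

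Take a partition of $\{1,\dots,n\}$ into four non-empty blocks, each with fewer than $n/2$ elements. Consider the configurations in which $x_i=x_j$ exactly when $i$ and $j$ are in the same block. Their orbits are classified by a cross-ratio, so the closure of their image in $\Sigma_m$ is a curve. These curves are the \emph{$1$-dimensional boundary strata}. For $m=1$ the only one is $\Sigma_1$ itself.

The complement of $U_n$ has codimension $\lfloor n/2\rfloor\geq 2$. Hence for $D\in\Pic(\Sigma_m)$ we have $\pi^*D\cong\cO(a)$ for a unique $a\in\Z^n$, which we call the \emph{multidegree} of $D$. An \emph{invariant form} of multidegree $a$ is an $SL(2)$-invariant polynomial in $n$ vectors of $\mathbb{C}^2$, homogeneous of degree $a_i$ in the $i$-th vector.

\begin{Lemma}\label{pic}
If $D$ has multidegree $a$, then its sections are the invariant forms of multidegree $a$. The multidegree map $\Pic(\Sigma_m)\rightarrow\Z^n$ is injective.
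\end{Lemma}
\begin{proof}
Since $SL(2)$ is connected and has no non-trivial characters, linearizations are unique \cite[Proposition 1.4]{MFK94}. By the projection formula $H^0(\Sigma_m,D)=H^0(U_n,\cO(a))^{SL(2)}$, and sections over $U_n$ extend to $(\P^1)^n$. If $a=0$ the constant form $1$ is a nowhere vanishing section of $D$.
\end{proof}

\begin{Lemma}\label{weight}
Let $f$ be an invariant form of multidegree $a$, and $I\subset\{1,\dots,n\}$. Let $f_I(z)$ be the polynomial obtained by setting $x_i=\infty$ for $i\in I$ and $x_j=z_j$ for $j\notin I$, that is by evaluating $f$ on the vectors $(1,0)$ and $(z_j,1)$. If $f_I\neq 0$ then it is homogeneous of degree $\frac{1}{2}(a_{I^c}-a_I)$.
\end{Lemma}
\begin{proof}
The matrix $\operatorname{diag}(\lambda,\lambda^{-1})$ sends $(1,0)$ to $\lambda(1,0)$ and $(z_j,1)$ to $\lambda^{-1}(\lambda^2z_j,1)$. Therefore $f_I(z)=\lambda^{a_I-a_{I^c}}f_I(\lambda^2z)$.
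\end{proof}

\section{The Mori cone of $\Sigma_m$}\label{mori}
In this section we prove Theorem \ref{main}, which is the union of Proposition \ref{odd} and Theorem \ref{cone}. We set $k=\lfloor n/2\rfloor\geq 2$.

\subsection{The odd dimensional case}
Here $n=2k$.

\begin{Proposition}\label{odd}
If $m$ is odd then $\Pic(\Sigma_m)\cong\Z$, and $\NE(\Sigma_m)$ is a ray spanned by a $1$-dimensional boundary stratum.
\end{Proposition}
\begin{proof}
Let $D$ be very ample of multidegree $a$, and let $|I|=k$. The configuration with $x_i=\infty$ for $i\in I$ and $x_j=0$ for $j\notin I$ is semistable, so $f_I(0)\neq 0$ for some section $f$ of $D$. Lemma \ref{weight} gives $a_I=a_{I^c}$. Thus $a_I$ is the same for all $I$ with $k$ elements, which forces $a_1=\dots=a_n$. Very ample classes generate the Picard group, so $\Pic(\Sigma_m)\cong\Z$ by Lemma \ref{pic}. Hence any curve spans $\NE(\Sigma_m)$, for instance a stratum with blocks of sizes $k-1,k-1,1,1$.
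\end{proof}

\subsection{The even dimensional case}
Now $m=2g$, $n=2k+1$ and $k=g+1$. A configuration is semistable when each point occurs at most $k$ times, and then it is stable.

For each set $I$ of $k$ indices choose a partition $\{1,\dots,n\}=I\sqcup J\sqcup\{p\}\sqcup\{q\}$, so that $|J|=k-1$, and let $L_I$ be the corresponding stratum. The next lemma shows that its class depends only on $I$.

\begin{Lemma}\label{degree}
If $D\in\Pic(\Sigma_{2g})_\Q$ has multidegree $a$ then $D\cdot L_I=\frac{1}{2}(a_{I^c}-a_I)$.
\end{Lemma}
\begin{proof}
For $(s,t)\in\mathbb{C}^2\setminus\{0\}$ the configuration
$$x_i=\infty\ \ (i\in I),\qquad x_j=0\ \ (j\in J),\qquad x_p=s,\qquad x_q=t$$
is stable. Two of these configurations lie in the same orbit exactly when the pairs $(s,t)$ are proportional. So we get a bijective, hence birational, morphism $\P^1\rightarrow L_I$. By linearity we may assume that $D$ is very ample, and take a section which is not identically zero on $L_I$. By Lemma \ref{weight} its zeros on $\P^1$ are cut out by a binary form in $s,t$ of degree $\frac{1}{2}(a_{I^c}-a_I)$.
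\end{proof}

\begin{Lemma}\label{nef}
For each $i$ there are nef classes $A_i,B_i\in\Pic(\Sigma_{2g})_\Q$ of multidegrees $\one-e_i$ and $\one+e_i$ respectively.
\end{Lemma}
\begin{proof}
Start from a configuration in $U_{2k+1}$. If we forget $x_i$, each point still occurs at most $k$ times. If we append a second copy of $x_i$, each point occurs at most $k+1$ times. So we have equivariant morphisms $U_{2k+1}\rightarrow U_{2k}$ and $U_{2k+1}\rightarrow U_{2k+2}$, which pull $\cO(1,\dots,1)$ back to $\cO(\one-e_i)$ and $\cO(\one+e_i)$. They descend to morphisms $\Sigma_{2g}\rightarrow\Sigma_{2g-1}$ and $\Sigma_{2g}\rightarrow\Sigma_{2g+1}$. Let $A_i$ and $B_i$ be the pull-backs of the ample classes $H$ of the two targets.
\end{proof}

The vectors $\one-e_i$ form a basis of $\Q^n$. Hence, by Lemma \ref{pic}, $\Pic(\Sigma_{2g})\cong\Z^n$ and the $A_i$ form a basis of $\Pic(\Sigma_{2g})_\Q$. Comparing multidegrees and using Lemma \ref{degree} we find
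\begin{equation}\label{rel}
A_i+B_i=2H,\qquad \sum_{i=1}^nA_i=2kH,\qquad A_i\cdot L_I=\begin{cases}1&\text{if } i\in I\\ 0&\text{if } i\notin I\end{cases}
\end{equation}

\begin{thm}\label{cone}
The $\binom{n}{k}$ classes $L_I$ generate $\NE(\Sigma_{2g})$, and they span distinct extremal rays. Dually, the $2n$ classes $A_i,B_i$ generate $\Nef(\Sigma_{2g})$.
\end{thm}
\begin{proof}
Let $C$ be a rational $1$-cycle with $A_i\cdot C\geq 0$ and $B_i\cdot C\geq 0$ for all $i$. By Lemma \ref{nef} every curve has this property. Set $c_i=A_i\cdot C$ and $d=2H\cdot C$. After replacing $C$ with a positive multiple these numbers are integers, and (\ref{rel}) gives
$$0\leq c_i\leq d,\qquad c_1+\dots+c_n=kd$$
Fill an array with $k$ rows and $d$ columns, in reading order, with $c_1$ copies of $1$, then $c_2$ copies of $2$, and so on. Each index occupies at most $d$ consecutive cells, so it never appears twice in a column. The columns are therefore sets $I_1,\dots,I_d$ of $k$ indices, and $i$ belongs to exactly $c_i$ of them. By (\ref{rel}) the cycles $C$ and $L_{I_1}+\dots+L_{I_d}$ have the same degree on each element $A_i$ of our basis, so
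$$C\equiv L_{I_1}+\dots+L_{I_d}$$
This shows that the $L_I$ generate $\NE(\Sigma_{2g})$, which in particular is closed. It also shows that $\NE(\Sigma_{2g})$ is the dual of the rational polyhedral cone generated by the $A_i$ and the $B_i$.

Finally, in the coordinates $(c_1,\dots,c_n)$ the $L_I$ are distinct vertices of the cube $[0,1]^n$, all lying on the hyperplane $\sum c_i=k$. So none of them is a non-negative combination of the others.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Example}
On the del Pezzo surface $\Sigma_2$ the $A_i$ are the five classes of conics. An anti-canonical curve has $d=5$ and $c_1=\dots=c_5=2$. The array
$$\begin{array}{ccccc}1&1&2&2&3\\ 3&4&4&5&5\end{array}$$
writes its class as the pentagon of lines $L_{13}+L_{14}+L_{24}+L_{25}+L_{35}$.
\end{Example}

\section{Projective geometry and symmetries of $\Sigma_m$}\label{proj}
We now prove the remaining assertions of Theorem \ref{second}. We need two classical facts, for which we refer to \cite[Section 2]{HMSV09}. By the first fundamental theorem, every invariant form is a polynomial in the brackets $[ij]$, the determinants of the $i$-th and $j$-th vectors. By Kempe's theorem, the ring of invariant forms with multidegree a multiple of $\one$ is generated in multidegree $\epsilon\one$. These generators give the natural embedding $\Sigma_m\subset\P^N$, and $\cO_{\Sigma_m}(1)$ has multidegree $\epsilon\one$.

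\begin{Remark}
In particular $H$ is an integral class on $\Sigma_{2g\pm 1}$, so the $A_i$ are integral, and $2H=\cO_{\Sigma_{2g}}(1)$. Thus the $L_I$ are lines, and for a curve no multiple is needed in the proof of Theorem \ref{cone}. Every curve of degree $d$ in $\Sigma_{2g}$ is numerically equivalent to a sum of $d$ boundary lines.
\end{Remark}

\subsection{The Hilbert polynomial}
\begin{Proposition}\label{hilb}
The Hilbert polynomial and the degree of $\Sigma_m\subset\P^N$ are given by the formulas in Theorem \ref{second}.
\end{Proposition}
\begin{proof}
Let $V$ be the irreducible representation of $SL(2)$ of highest weight $r=\epsilon t$. By Lemma \ref{pic}, $h^0(\Sigma_m,\cO(t))=\dim(V^{\otimes(m+3)})^{SL(2)}$. This is the multiplicity of $V$ in $V^{\otimes(m+2)}$, that is the difference between the dimensions of its weight spaces of weights $r$ and $r+2$. Hence it is the coefficient of $u^{(m+1)r/2}$ in
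$$(1-u)(1+u+\dots+u^r)^{m+2}=(1-u^{r+1})^{m+2}\sum_{l\geq 0}\binom{l+m}{m}u^l$$
The term $u^{j(r+1)}$ of the first factor on the right is paired with $l=w_jt-j$. For $t\gg 0$ we have $l\geq 0$ exactly when $j\leq\lfloor m/2\rfloor$. This gives $h_{\Sigma_m}(t)$, and the leading coefficient gives the degree.
\end{proof}

\subsection{The canonical divisor and the automorphisms}
Since $\Sigma_1=\P^1$ has degree one, $K_{\Sigma_1}\cong\cO_{\Sigma_1}(-2)$. From now on $m\geq 2$.

The stable locus $U^s$ has complement of codimension $\lceil n/2\rceil-1\geq 2$ in $(\P^1)^n$. Its image $\Sigma^s$ has finite complement in $\Sigma_m$, because the orbit closure of a strictly semistable configuration contains a semistable configuration supported on $\{0,\infty\}$. A stable configuration contains three distinct points. Moving them to $0,1,\infty$ we see that $U^s\rightarrow\Sigma^s$ is a principal $PGL(2)$-bundle over a smooth variety. The proof of Lemma \ref{pic} applies to this bundle. So a class in $\Cl(\Sigma_m)=\Pic(\Sigma^s)$ is determined by its multidegree, and its sections are the invariant forms of that multidegree.

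\begin{Proposition}
For $m\geq 2$ we have $K_{\Sigma_m}\cong\cO_{\Sigma_m}(-2/\epsilon)$ and $\Aut(\Sigma_m)\cong S_n$.
\end{Proposition}
\begin{proof}
The relative tangent bundle of a principal bundle is trivial. So $K_{\Sigma^s}$ pulls back to $K_{U^s}=\cO(-2,\dots,-2)$, which proves the first claim.

Let $\Delta_{ij}\subset\Sigma_m$ be the divisor defined by $[ij]$. By the first fundamental theorem the monoid of effective divisor classes is generated by the $\Delta_{ij}$. These are exactly its indecomposable elements, and each is the only effective divisor in its class. Hence any automorphism $\phi$ permutes them.

If two pairs $\{i,j\}$ and $\{p,q\}$ meet, then $\Delta_{ij}+\Delta_{pq}$ does not move. If they are disjoint it moves in a pencil, which defines the cross-ratio of $x_i,x_j,x_p,x_q$. So the permutation of pairs induced by $\phi$ preserves the property of meeting. Since $n\geq 5$, a family of $n-1$ mutually meeting pairs consists of all the pairs containing a fixed index. It follows that this permutation of pairs comes from a unique element of $S_n$.

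As $S_n$ acts on $\Sigma_m$ by relabeling the points, it remains to show that $\phi$ is the identity if it preserves every $\Delta_{ij}$. In this case, for each $j\geq 4$ it fixes the three members
$$\Delta_{12}+\Delta_{3j},\qquad \Delta_{13}+\Delta_{2j},\qquad \Delta_{23}+\Delta_{1j}$$
of a pencil, and so it acts trivially on that pencil. Therefore $\phi$ preserves the cross-ratio of $x_1,x_2,x_3,x_j$ for every $j\geq 4$. These cross-ratios determine a general point of $\Sigma_m$, so $\phi$ is the identity.
\end{proof}

\end{document}
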